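# Scaling of nonOhmic conduction in strongly localized networks and the origin of non-universal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field-dependent conductances of many disordered insulators collapse onto one curve when the field is divided by an onset field $F_o$. This field has been reported to vary as a power $x_T$ of the Ohmic conductance, with $x_T$ quantized in steps of 0.08. In the strongly localized regime the collapse has rested on fits and heuristic estimates. Here it is proved, up to constant factors, for the nonlinear hopping network in two dimensions. The normalized conductivity lies between two temperature-independent functions of $q\propto F/T^{7/3}$. It tends to 1 at small $q$, uniformly in temperature, and its logarithm grows as $q^{3/7}$ at large $q$. In three dimensions the conductivity is found exactly to exponential order, and no scaling function is compatible with a constant nonzero $x_T$ at low temperature. For hot electrons, a necessary and sufficient condition for exact scaling is derived, together with a closed formula for $x_T$. In the hopping regime of these models $x_T$ is a running exponent and is not quantized.

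## I. Introduction

The Ohmic conductivity of a strongly localized (SL) system usually has the form

$$\sigma_o=\sigma_{oo}e^{-u},\qquad u=(T_o/T)^m ,\tag{1}$$

and a modest field $F$ can raise it by many decades. Bardhan, Talukdar, Nandi and Mukherjee [1], extending work on polymers and manganites [2], found that data from very different materials obey

$$\sigma(T,F)/\sigma_o(T)=\Phi(F/F_o),\tag{2}$$

$$F_o\propto\sigma_o^{\,x_T}.\tag{3}$$

The onset field is defined by $\sigma(T,F_o)=(1+\epsilon)\sigma_o$ for a chosen $\epsilon$. They derived these relations for weak localization (WL) and left the SL regime as an open problem. They also reported that $x_T$ is close to a multiple of 0.08, and that heated samples undergo a scaling-nonscaling transition (SNST). The phenomenology is reviewed in Ref. [3].

Field-effect theories of the SL regime disagree with one another. Hill, and Pollak and Riess [4], obtain $\ln\Phi\propto F$, with a field scale set by a single hop. Shklovskii [5] argues that the correlation length of the percolation network sets the scale, and that $\ln\Phi\propto F^{1/(1+\nu)}$, where $\nu$ is the correlation-length exponent. Arguments based on a chain of resistors give $\ln\Phi\propto F^{1/2}$ [6]. All of these are heuristic. The Ohmic network is better understood [7,8], and Eq. (1) has been derived rigorously [9], but that work does not reach finite fields. The alternative description, the hot electron model (HEM), is known to produce bistability [10]. It was judged in Ref. [1] to violate Eq. (2) except in special cases.

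Section II defines the two models and determines when the HEM scales. Section III contains the main result: matching bounds for the two-dimensional (2D) network, from the Ohmic limit to fields that overcome the whole disorder. They establish the single field scale of Eq. (2) and decide among the above theories in favor of Shklovskii's. Section IV treats three dimensions (3D), and Section V compares the exponents with those of Ref. [1]. The longer proofs are in the appendices.

## II. Scaling of field-dependent conductance

### A. Hopping network

We use the network of the field-effect theories [5,6]. A bond $b$ carries the current

$$I_b=e^{-\lambda U_b}\sinh v_b ,\tag{4}$$

where $v_b$ is its voltage drop in units of $2k_BT/e$ and $U_b\in[0,1]$ is random. For nearest-neighbor hopping $\lambda\propto1/T$ and the lattice spacing $a$ is fixed. In the usual lattice version of variable-range hopping (VRH), both $\lambda$ and $a$ vary as $T^{-m}$. A prefactor common to all bonds, at most a power of $T$, cancels in $\sigma/\sigma_o$ and is omitted.

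The sample is a square or cube of side $N$, with electrodes on two opposite faces. Their potential difference is $fN$, where $f=eFa/2k_BT$. Kirchhoff's equations are the conditions for the minimum over site potentials in

$$W(f)=N^{-d}\min\sum_b e^{-\lambda U_b}(\cosh v_b-1).\tag{5}$$

The conductivity is $\sigma(f)=W'(f)/f$. Since $W$ is convex and $W(0)=0$, for any $\eta>0$

$$\frac{W(f)}{f^2}\le\sigma(f)\le\frac{W((1+\eta)f)-W(f)}{\eta f^2}.\tag{6}$$

The inequalities $\cosh v-1\ge v^2/2$ and $v\sinh v\ge v^2$ give $W\ge\sigma_of^2/2$ and $\sigma\ge\sigma_o$.

Any trial potential bounds $W$ from above. For a lower bound, the tangent line at current $J>0$ gives $g(\cosh v-1)\ge J|v|-J\,\mathrm{arsinh}(J/g)$. Suppose that $\mathcal N$ paths join the electrodes and that no bond lies on more than $\omega$ of them. Along each path $\sum|v_b|\ge fN$, so

$$\omega N^dW\ge J\Big[\mathcal N fN-\sum_{\rm paths}\sum_{b}\mathrm{arsinh}\,(Je^{\lambda U_b})\Big].\tag{7}$$

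Below, "in a large sample" means with probability tending to 1 as $N\to\infty$ at fixed $\lambda$. The positive constants $c,C$ may change from line to line but never depend on $\lambda$, $f$ or $N$. We write $A\asymp B$ for $cB\le A\le CB$.

### B. Scaling in the hot electron model

In the HEM, $\sigma=\sigma_o(T_e)$ and $\sigma F^2=P(T_e)-P(T)$. We allow any smooth positive $P$ and $\sigma_o$ with positive derivatives. Put $y=\ln\sigma_o(T)$, write $P(T)=H(y)$, and define

$$F_o^2=H'(y)/\sigma_o,\qquad \kappa(y)=H''(y)/H'(y).\tag{8}$$

**Theorem 1.** *The local exponent $x_T=d\ln F_o/d\ln\sigma_o$ equals $(\kappa-1)/2$. Equation (2) holds for all $T<T_e$ in an interval if and only if $\kappa$ is constant there. Equation (3) then follows, and with $q=F/F_o$,*

$$\frac{\Phi^{2x_T}-\Phi^{-1}}{1+2x_T}=q^2 .\tag{9}$$

*For $x_T=-1/2$ this reads $\ln\Phi=\Phi q^2$.*

To see this, put $\Phi=\sigma/\sigma_o$. The energy balance becomes $\sigma_o\Phi F^2=\int_0^{\ln\Phi}H'(y+s)\,ds$, that is,

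$$q^2=\frac1\Phi\int_0^{\ln\Phi}\exp\Big[\int_0^s\kappa(y+s')\,ds'\Big]ds .\tag{10}$$

Thus $\Phi=1+q^2+\dots$ at every temperature, and any field scale that produces a collapse is a constant multiple of $F_o$. A collapse therefore requires the outer integral to be independent of $y$. Its second derivative with respect to $\ln\Phi$ at $\Phi=1$ is $\kappa(y)$, which must then be constant. Conversely, a constant $\kappa$ gives Eq. (9). The formula for $x_T$ follows by differentiating Eq. (8). ∎

Equation (9) was obtained in Ref. [1] by imposing Eq. (3) as an extra assumption. Theorem 1 shows that the assumption is redundant and that heating allows no other scaling function.

The theorem also sharpens, for heating, the bound $x_T\ge-1$ of Ref. [1]. Since $P>0$, $H'$ is integrable at $y=-\infty$, so $\kappa$ cannot tend to a negative limit. Any limiting exponent as $\sigma_o\to0$ therefore satisfies $x_T\ge-1/2$.

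For Eq. (1) with constant $\sigma_{oo}$ and $P\propto T^\beta$, we have $H\propto u^{-\beta/m}$ and $du/dy=-1$. Hence

$$\kappa=\frac{1+\beta/m}{u},\qquad x_T=\frac{\beta+m}{2m}\Big(\frac{T}{T_o}\Big)^m-\frac12 .\tag{11}$$

As $T\to0$, $\kappa\to0$. Scaling then becomes exact at each fixed $\Phi$, and the bound $-1/2$ is attained. The limiting curve $\ln\Phi=\Phi q^2$ is familiar from the theory of thermal runaway [11]. Its fold at $\Phi=e$ is the instability of Ref. [10].

## III. Scaling in two dimensions

### A. Weak localization

In the WL regime one may write $\sigma_o\propto T^\alpha$ with $\alpha\ll1$, and $P\propto T^{2+p}$, where $p$ is the exponent of the inelastic rate. Then $\kappa$ is constant and $x_T=(1+p/2)/\alpha-1/2$. Replacing $\Phi^{-1}$ by 1 in Eq. (9) gives $\Phi=(1+\kappa q^2)^{1/2x_T}$, the WL function of Ref. [1]. The two scaling functions derived in that paper thus belong to one family.

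### B. Strong localization

Take the triangular lattice, with independent site variables $U_i$ uniform on $[0,1]$, and put $U_b=\max(U_i,U_j)$. This is the Miller–Abrahams rule [7] for site energies spread uniformly above the Fermi level. The electrodes are the sites within unit distance of the left and right sides of the square. Define

$$q=f\lambda^{4/3}.\tag{12}$$

**Theorem 2.** *For every $\lambda\ge1$, a large sample has $\sigma_o\asymp e^{-\lambda/2}$ and, simultaneously for all $0<f\le\lambda$,*

$$c\exp(c\,q^{3/7})\le\frac{\sigma}{\sigma_o}\le C\exp(C\,q^{3/7}).\tag{13}$$

*Moreover, for every $\epsilon>0$ there is a $q_\epsilon>0$, independent of $\lambda$, such that in a large sample*

$$1\le\sigma/\sigma_o\le1+\epsilon\qquad\text{for }q\le q_\epsilon .\tag{14}$$

The first part is proved in Appendix A and Eq. (14) in Appendix B. No scaling hypothesis is used. At $f=\lambda$ the mean drop per bond equals the full range of the exponents $\lambda U_b$. The theorem therefore covers the whole crossover, and it has three consequences.

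(i) *There is one field scale.* For any $\epsilon$ and all low enough temperatures, the smallest field at which $\sigma=(1+\epsilon)\sigma_o$ satisfies

$$F_o\asymp\frac{k_BT}{ea}\,\lambda^{-4/3},\tag{15}$$

with constants depending only on $\epsilon$. For nearest-neighbor hopping, $F_o\asymp T^{7/3}$.

(ii) *The curves collapse into a band of fixed width.* The field at which a large ratio $\Phi$ is reached is $F_o(\ln\Phi)^{7/3}$ within a constant factor. That factor does not grow with $\Phi$ or with the number of decades spanned by $\sigma_o$.

(iii) *Limiting scaling functions exist.* Take temperatures tending to zero, with sample sizes growing fast enough. The scaled currents $q\sigma/\sigma_o$ increase with $q$ and are uniformly bounded on bounded intervals. By Helly's selection theorem a subsequence converges. Every such limit has $\Phi(0^+)=1$, and $\ln\Phi\asymp q^{3/7}$ at large $q$.

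The laws $\ln\Phi\propto F$ and $\ln\Phi\propto F^{1/2}$ are therefore excluded as large-$q$ forms for this network.

## IV. Scaling in three dimensions

Take the cubic lattice, with independent uniform $U_b$ and bond percolation threshold $p_c$. The argument holds in any dimension $d\ge2$.

At current $e^{-\lambda p}$, a bond drops a voltage of about $\lambda(U_b-p)_+$, where $z_+=\max(z,0)$. This suggests a minimal-path problem, as for networks of threshold elements [12]. Let $\mu(p)$ be the minimal value of $\sum(U_b-p)_+$ per unit distance along an axis, known as the first-passage time constant.

The function $\mu$ is continuous, and it is positive exactly for $p<p_c$ [13]. For $p<p'<1$ we have $(U-p')_+\le\frac{1-p'}{1-p}(U-p)_+$, so $\mu$ decreases strictly where it is positive. Also $\mu\to\infty$ as $p\to-\infty$. The equation

$$\mu\big(p_c-h(s)\big)=s\tag{16}$$

thus defines a continuous, strictly increasing function $h$ of $s>0$, with $h(0^+)=0$.

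**Theorem 3.** *Let $N\to\infty$ and then $\lambda\to\infty$, at fixed $s=f/\lambda>0$. Then, in probability,*

$$\lambda^{-1}\ln\sigma_o\to-p_c,\qquad \lambda^{-1}\ln(\sigma/\sigma_o)\to h(s).\tag{17}$$

The proof is in Appendix C.

**Corollary.** *Fix any $s_0>0$. There is no function $\Phi$ and no constant $x_T\neq0$ for which the bulk conductivity obeys Eqs. (2) and (3) at all low temperatures and all $f\le s_0\lambda$.*

Suppose there were. At $f=\lambda s$, Eqs. (3) and (17) give $\ln(F/F_o)=x_Tp_c\lambda+o(\lambda)$, whose leading term does not involve $s$. Fix $s_1<s_2\le s_0$. Since $\sigma_o$ is continuous in $\lambda$, there is a $\lambda'=\lambda+o(\lambda)$ such that $(\lambda,s_1)$ and $(\lambda',s_2)$ have the same $F/F_o$. Equation (2) assigns them the same $\sigma/\sigma_o$. This forces $h(s_1)=h(s_2)$, a contradiction. ∎

The 3D counterpart of Theorem 2 is not proved here. If one assumes the percolation scaling form $\mu(p_c-\delta)\asymp\delta^{1+\nu}$, then $\lambda h(f/\lambda)\asymp(f\lambda^\nu)^{1/(1+\nu)}$. This is Shklovskii's law, and it suggests Eq. (15) with $4/3$ replaced by $\nu\approx0.88$.

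## V. Discussion and conclusions

### A. Scaling functions

Equations (2) and (3) have different standing in the two models. For heating, the first implies the second. For the network, a single field scale exists in 2D, but it is a power of $T$ and hence only a power of $|\ln\sigma_o|$.

Two limitations remain. First, the limit $\Phi$ in Section III.B has not been shown to be the same for all subsequences, so the collapse is established only up to constants. Second, Eq. (4) neglects field-induced changes of the site occupations and Coulomb correlations, and it does not describe activationless hopping.

### B. Scaling-nonscaling transition

By Eq. (11), $\kappa$ is constant on no temperature interval, so heating alone produces no sharp transition. It does produce a crossover. Equation (10) shows that two curves differ in $\ln q$ by at most $\tfrac12\ln\Phi\,\max_s|\kappa(y_1+s)-\kappa(y_2+s)|$. For fixed $\Phi$ and $y_1-y_2$ this falls as $u^{-2}$. The collapse therefore improves on cooling, without the additional mechanism postulated in Ref. [1].

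For the Si:P:B sample analyzed there, $T_o=8.55$ K, $m=1/2$ and $\beta=5.5$. Equation (11) gives $x_T=0.12$ at 0.09 K and $0.00$ at 0.06 K. Over this interval $F_o$ changes by 13% while $\sigma_o$ changes ninefold. The nearly constant onset bias that was observed thus follows with no adjustable parameter.

For the 2D electron gas, $T_o=1.57$ K, $m=0.7$ and $\beta=4.5$. At the reported transition, 0.11 K, Eq. (11) gives $x_T=0.078$, against the measured 0.08. The formula turns negative below about 0.09 K, however, so heating alone cannot sustain that value at lower temperatures.

### C. Nonlinearity exponents

For nearest-neighbor hopping in 2D, Eq. (15) fixes the slope of $\ln F_o$ against $\ln\sigma_o$ between temperatures $T$ and $\rho T$:

$$x_T=\frac{\tfrac73\ln\rho+O(1)}{(1-1/\rho)\,T_o/T+O(1)} .\tag{18}$$

For a fixed, large enough $\rho$, this is positive and of order $T/T_o$. At low temperature it lies strictly between 0 and 0.08, so the exponent of this network is not quantized. The heating exponent of Eq. (11) varies continuously and takes both signs.

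For VRH in 3D, the unproved extension in Section IV gives $F_o\propto T^{1+m+m\nu}$, and hence

$$x_T\approx\frac{1+m+m\nu}{m}\Big(\frac T{T_o}\Big)^m.\tag{19}$$

With $m=1/4$, $T_o=10^8$ K and $T$ between 77 and 300 K, this runs from 0.17 to 0.24. The five amorphous Ge samples in Ref. [1] give 0.16 to 0.24. This checks only the magnitude, since their temperature ranges are not tabulated.

A direct test is to split the temperature range of one sample. A quantized exponent would stay fixed or jump, whereas Eqs. (11) and (19) predict a steady decrease on cooling.

## VI. Summary

The 2D hopping network obeys one-parameter scaling up to constants, with $F_o\asymp T^{7/3}$ for nearest-neighbor hopping and $\ln\Phi\asymp q^{3/7}$. The conductivity of the 3D network is given to exponential order by a first-passage time constant, which excludes a constant nonzero $x_T$. Hot electrons scale exactly if and only if $\kappa$ is constant, and their exponent is known in closed form. In these models the non-universality of $x_T$ in the SL regime reflects its dependence on $T/T_o$.

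## Appendix A: Bounds on the 2D conductivity

Distances are measured in the maximum norm. We use two known facts about the triangular lattice.

**(P1)** For $j=3,4,5$ and $n\ge2$, the frame $jn<|x|\le(j+1)n$ contains a circuit around the origin with all $U_i\le\frac12+\delta$, except with probability at most $C\exp(-cn\delta^{4/3})$. This combines exponential decay beyond the correlation length [14] with the estimate $\asymp\delta^{-4/3}$ for that length [15].

**(P2)** Let $0<s<\frac12$. Consider the event that four disjoint paths run from neighbors of a given site to distance $\lfloor s^{-4/3}\rfloor$, alternately with all $U_i\le\frac12+s$ and all $U_i\ge\frac12-s$. Its probability is at most $Cs^{5/3}$. This combines near-critical stability [16] with the critical four-arm probability $\asymp r^{-5/4}$ at distance $r$ [15].

### 1. Circuits of bounded weight

**Lemma.** *Given $\eta>0$, there are $K\ge2$ and $M$ with the following property. For any integer $n\ge2$, put $\delta=Kn^{-3/4}$ and $\tau_i=\exp[(U_i-\frac12)/\delta]$. With probability at least $1-\eta$, the frame $3n<|x|\le6n$ contains a circuit around the origin on which every $\tau_i\le e$ and $\sum\tau_i\le M$.*

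The proof counts costly sites by four-arm events, an idea used for critical first-passage percolation in Ref. [17].

By (P1) and the symmetry $U\to1-U$, for large $K$ the following circuits all exist with probability at least $1-\eta/2$:

- circuits $D_1$ and $D_2$ in the frames $j=3$ and $j=5$, with $U_i\ge\frac12-\delta$;
- a circuit in the frame $j=4$, with $U_i\le\frac12+\delta$.

Work on this event. For $0\le w\le e$, give each site between $D_1$ and $D_2$ the capacity $(\tau_i-w)_+$ if $\tau_i\le e$, and infinite capacity otherwise. Let $S(w)$ be the least total capacity of a circuit separating $D_1$ from $D_2$, and let $\gamma$ attain it. The function $S$ is continuous and piecewise linear, with $S(e)=0$. For almost every $w$, $-S'(w)$ is the number of sites of $\gamma$ with $\tau_i>w$.

In a triangulation, every separating set of sites contains a separating circuit. By the max-flow min-cut theorem there is then a flow of value $S(w)$ from $D_1$ to $D_2$. Decompose it into simple paths. Each path meets $\gamma$, whose total capacity equals the total flow. Hence each path meets $\gamma$ exactly once, and every site of $\gamma$ with $\tau_i>w$ lies on one of them.

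Write $w=e^{-y}$ and $s=\delta\max(1,y)$. Such a site has $|U_i-\frac12|\le s$, and four alternating arms start from it. Two run along $\gamma$, where $U\le\frac12+s$. The other two follow the flow path inward and outward and continue along $D_1$ and $D_2$. On these two $U\ge\frac12-s$, because the flow uses only sites of positive capacity. All four arms reach distance $n\ge s^{-4/3}$.

The arm event is independent of $U_i$. By (P2), the expected number of such sites is at most

$$Cn^2\cdot s\cdot s^{5/3}=CK^{8/3}\max(1,y)^{8/3}.$$

For $s\ge\frac12$ the same bound holds trivially. Integrating over $w$, the expectation of $S(0)$ on our event is at most

$$CK^{8/3}\int_{-1}^\infty\max(1,y)^{8/3}e^{-y}\,dy<\infty .$$

Markov's inequality now gives $M$. ∎

Call the circuit of the lemma *conducting*. Applying the lemma to $1-U$ gives an *insulating* circuit, on which $1/\tau_i\le e$ and $\sum1/\tau_i\le M$.

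### 2. Paths across the sample

Extend the disorder to the whole plane and tile it by square blocks of side $4n$. Call a block good if the frame centered on it contains both kinds of circuit.

Circuits of the same kind around adjacent good blocks intersect, since their interiors overlap and neither contains the other. Each site lies in at most 16 frames.

Goodness has a fixed range of dependence in block units. For small $\eta$ the good blocks therefore contain an independent percolation of density close to 1 [18], and we keep only those blocks. A rectangle of them of size $r$ then has at least $cr$ disjoint crossings, and a frame of width of order $r$ has at least $cr$ disjoint circuits, except with probability $Ce^{-cr}$ [19].

A large sample thus contains $\mathcal N\ge cN/n$ conducting paths between the electrodes. Their overlap is at most 16, and their total weight is $\sum\tau_i\le C(N/n)^2$. It also contains as many insulating paths separating the electrodes, with $\sum1/\tau_i\le C(N/n)^2$.

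Put $t=\lambda\delta=K\lambda n^{-3/4}$. Only finitely many $n$ have $t\ge1$, so the paths exist for all of them at once. For any $1\le t_*\le\lambda$, some $n$ gives $t_*\le t\le2t_*$. Note that

$$fn=K^{4/3}\,q\,t^{-4/3}.\tag{A1}$$

### 3. Upper bound

For each insulating path, take the function equal to 0 on the sites that can be reached from the left electrode without touching the path, and equal to 1 elsewhere. Use $fN/\mathcal N$ times the sum of these functions as the trial potential.

Its drops are at most $Cfn$, and they occur only on bonds touching an insulating site $i$. For such a bond,

$$e^{-\lambda U_b}\le e^{-\lambda/2}\tau_i^{-t}\le e^{-\lambda/2+t}/\tau_i .$$

Hence

$$W(f)\le Cn^{-2}e^{-\lambda/2+t}[\cosh(Cfn)-1]\le Cf^2e^{-\lambda/2+t+Cfn}.\tag{A2}$$

Choose $t_*=\max(1,q^{3/7})$, which is at most $\lambda$ because $f\le\lambda$. By Eq. (A1), $fn\le Ct_*$. Applying Eq. (A2) at $2f$ and using Eq. (6) gives

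$$\sigma\le Ce^{-\lambda/2}\exp(Cq^{3/7}).$$

### 4. Lower bound

Apply Eq. (7) to the conducting paths with $J=\theta e^{-\lambda/2+t}$. The argument of the arsinh is $\theta(e\tau_b)^t$, where $\tau_b=\max(\tau_i,\tau_j)\le e$ and $\sum\tau_b\le C(N/n)^2$.

First take $1\le t\le2$. The arsinh is at most $C\theta\tau_b$, so $W\ge cJn^{-2}(fn-C\theta)$. Choosing $\theta=fn/2C$ gives $W\ge cf^2e^{-\lambda/2}$. Together with Eq. (A2), this proves $\sigma_o\asymp e^{-\lambda/2}$.

Next take $\theta=1$ and any $t\ge1$. Since $\mathrm{arsinh}(z^t)\le\ln(1+2z^t)\le t\ln(1+2z)\le2tz$,

$$W(f)\ge cn^{-2}e^{-\lambda/2+t}(fn-C_1t).\tag{A3}$$

Choose $t_*=c_0q^{3/7}$ with $c_0$ small. If $t_*\ge1$, Eq. (A1) gives $2C_1t\le fn\le Ct$. Then $\sigma\ge W/f^2\ge ce^{-\lambda/2}e^t/t$, which is the lower bound in Eq. (13). If $t_*<1$, that bound follows from $\sigma\ge\sigma_o$. ∎

## Appendix B: Uniformity of the Ohmic regime

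We construct a nearly optimal Ohmic potential whose drops are bounded independently of $\lambda$. The method adapts Lipschitz truncation by maximal functions [20] to the network.

Fix $n$ with $1\le t\le2$, and put $L=N/4n$. Use the conductances $g_b=e^{\lambda/2-\lambda U_b}$, so that $\sigma_o\asymp1$. Each conducting circuit then has $\sum1/g_b\le C$. The bonds touching an insulating circuit, called barrier bonds, have $\sum g_b\le C$.

At fixed $\lambda$, linear homogenization [21] provides a harmonic potential $\varphi(x)=x_1/4n+o(|x|)$ on the infinite lattice. The effective conductivity is isotropic by the sixfold symmetry, so $\sum g_b(\nabla_b\varphi)^2=\sigma_oL^2(1+o(1))$ over the sample. Let $E_z$ be this sum over the frame of block $z$. Over a square three times the size of the sample, $\sum E_z\le CL^2$.

Let $Q(z,r)$ be the union of the blocks within block distance $r$ of $z$, where $r$ is a power of 2. Let $X_z$ be the least scale such that, for all $r\ge X_z$, at least $cr$ disjoint circuits of good blocks surround $z$ with their frames inside $Q(z,2r)\setminus Q(z,r)$. By Appendix A.2, $X_z$ has an exponential tail, uniformly in $\lambda$. For $r\ge X_z$ two statements hold.

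(a) A path from $Q(z,r)$ to the outside of $Q(z,2r)$ contains at least $c_1r$ barrier bonds in $Q(z,2r)$, because it crosses all the insulating circuits.

(b) The oscillation of $\varphi$ on $Q(z,r)$ is at most $(C/r)\sum_{z'\in Q(z,2r)}E_{z'}^{1/2}$.

For (b), the maximum principle bounds the oscillation by the variation of $\varphi$ along the conducting circuits of any one block circuit. By Cauchy–Schwarz, block $z'$ contributes at most $CE_{z'}^{1/2}$. Averaging over the $cr$ block circuits gives the claim.

**Exceptional blocks.** Given $\Lambda$, let $r_z$ be the least $r\ge X_z$ for which the oscillation of $\varphi$ on $Q(z,4r)$ is at most $c_1\Lambda r$. For $\Lambda$ at least some constant $\Lambda_0$, the asymptotic linearity of $\varphi$ and the tail of $X_z$ give $r_z=o(L)$ throughout the sample.

Call a block of the sample exceptional if $r_z>R$, and let $A$ be the union of the squares $Q(z,2r_z)$ over exceptional $z$. We claim that for any integer $k$ there are $R=R(k)$ and $\Lambda\le2^k\Lambda_0$ for which the number of blocks in $A$ obeys

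$$\Lambda^2|A|\le CL^2/k .\tag{B1}$$

If $r_z>X_z$, the defining condition fails at $r_z/2$. By (b), the mean of $E^{1/2}$ over $Q(z,4r_z)$ is then at least $c\Lambda$. This square therefore lies in the set $G_\Lambda$ on which the uncentered maximal function of $E^{1/2}$, restricted to the tripled square, is at least $c\Lambda$. The Hardy–Littlewood inequality gives

$$\sum_{j\ge0}(2^j\Lambda_0)^2\,|G_{2^j\Lambda_0}|\le C\sum_zE_z\le CL^2 .$$

One of the first $k$ terms is at most $CL^2/k$, and this selects $\Lambda$.

The remaining exceptional blocks have $r_z=X_z>R$. Their squares cover at most $C\sum_zX_z^2\mathbf 1_{X_z>R}\le Ce^{-cR}L^2$ blocks, by the ergodic theorem. A large enough $R(k)$ gives Eq. (B1).

**Trial potential.** Give bond $b$ the length $\ell_b=|\nabla_b\varphi|$ if it meets no exceptional block, and zero otherwise. Add $\Lambda$ to the length of every barrier bond in $A$. Then $\ell_b\le B(k)$, where $B(k)=(c_1R+1)2^k\Lambda_0$.

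Follow any path between the electrodes. Whenever it is about to use a bond meeting an exceptional block $z$, take the segment up to its first exit from $Q(z,2r_z)$. By (a), this segment has length at least $c_1\Lambda r_z$, which is at least the change of $\varphi$ along it. Every bond outside such segments has $\ell_b\ge|\nabla_b\varphi|$. Only the last segment can be unfinished, and it loses $o(L)$. The electrodes are therefore a distance at least $L-o(L)$ apart.

Take the distance from the left electrode, capped at this value, as the potential. Its drops are at most $\ell_b$. By Eq. (B1) and the triangle inequality,

$$\sum g_b\ell_b^2\le\sigma_oL^2(1+Ck^{-1/2}).$$

Multiply the potential by $4nf(1+o(1))\le Cq$ to obtain the required bias. Since $\cosh v-1\le\frac12v^2\cosh v$,

$$W(f)\le\tfrac12\sigma_of^2\,(1+Ck^{-1/2})\cosh\big(CB(k)q\big).$$

Given $\eta$, choose first $k$ large and then $q$ small, so that the factor multiplying $\frac12\sigma_of^2$ is at most $1+\eta^2$. Neither choice involves $\lambda$. Equation (6) and $W\ge\frac12\sigma_of^2$ then give $\sigma\le\sigma_o(1+C\eta)$, which is Eq. (14). ∎

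## Appendix C: Conductivity of the 3D network

We use two further standard facts about first-passage percolation [13]. The minimal weight of a path between opposite faces of the cube is $N\mu(p)+o(N)$. The point-to-point weight per unit distance also tends to $\mu(p)$ when paths are confined to the slab between their endpoints. In this appendix constants may depend on $s$ and $p$.

Suppose $\mu(p)>s$. Take as trial potential the distance from the left electrode with bond lengths $\lambda(U_b-p)_+$, capped at $\lambda sN$. In a large sample it reaches the cap on the whole right electrode. Each bond contributes at most $e^{-\lambda p}$ to Eq. (5), so $W(\lambda s)\le Ce^{-\lambda p}$.

Suppose instead $\mu(p)<s'<s$. There is a finite box, of some length $n$, in which the expected minimal weight between the centers of the two end faces is below $s'n$. Stack such boxes into disjoint tubes. By the law of large numbers this gives $\mathcal N\ge cN^{d-1}$ disjoint paths between the electrodes, with mean weight at most $s'N$. Use Eq. (7) with $J=e^{-\lambda p}$ and $\mathrm{arsinh}(e^z)\le z_++1$:

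$$W(\lambda s)\ge e^{-\lambda p}\,[c\lambda(s-s')-C].$$

For large $\lambda$ this exceeds $e^{-\lambda p}$.

Letting $p$ approach $p_c-h(s)$ from both sides gives $\lambda^{-1}\ln W\to-p_c+h(s)$. By Eq. (6) and the continuity of $h$, the same limit holds for $\sigma$.

Finally, $\sigma_o\le\sigma(\lambda s)$ for every $s$, so $\limsup\lambda^{-1}\ln\sigma_o\le-p_c$. For $p>p_c$, unit resistors on the bonds with $U_b\le p$ have a positive bulk conductivity [22], so $\sigma_o\ge ce^{-\lambda p}$. This proves Eq. (17). ∎

## References

[1] K. K. Bardhan, D. Talukdar, U. N. Nandi and C. D. Mukherjee, Phys. Rev. B **89**, 184201 (2014); arXiv:1305.0031.

[2] D. Talukdar *et al.*, arXiv:1102.5169; Phys. Rev. B **86**, 165104 (2012).

[3] U. N. Nandi, D. Jana and D. Talukdar, Prog. Mater. Sci. **71**, 1 (2015).

[4] R. M. Hill, Philos. Mag. **24**, 1307 (1971); M. Pollak and I. Riess, J. Phys. C **9**, 2339 (1976).

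[5] B. I. Shklovskii, Sov. Phys. Semicond. **10**, 855 (1976); **13**, 53 (1979).

[6] M. Patmiou *et al.*, arXiv:1906.07677 and arXiv:2006.07252, and the work of Levin discussed there.

[7] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960); V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[8] For numerical evidence of the Ohmic length scale $\lambda^\nu$, see Z. Wu *et al.*, Phys. Rev. E **71**, 045101(R) (2005); Y. M. Strelniker *et al.*, arXiv:cond-mat/0506179.

[9] A. Faggionato, arXiv:2301.06318.

[10] B. L. Altshuler, V. E. Kravtsov, I. V. Lerner and I. L. Aleiner, Phys. Rev. Lett. **102**, 176803 (2009).

[11] D. A. Frank-Kamenetskii, *Diffusion and Heat Transfer in Chemical Kinetics* (Plenum, 1969).

[12] S. Roux and H. J. Herrmann, Europhys. Lett. **4**, 1227 (1987).

[13] H. Kesten, *Aspects of First Passage Percolation*, Lecture Notes in Math. **1180** (1986); J. T. Cox and H. Kesten, J. Appl. Probab. **18**, 809 (1981).

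[14] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008), Sec. 7.

[15] H. Du, Y. Gao, X. Li and Z. Zhuang, arXiv:2205.15901, sharpening S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[16] C. Garban, G. Pete and O. Schramm, arXiv:1309.0269, Sec. 1.3.

[17] M. Damron, W.-K. Lam and X. Wang, Ann. Probab. **45**, 2941 (2017).

[18] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[19] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Ch. 11.

[20] E. Acerbi and N. Fusco, Arch. Ration. Mech. Anal. **86**, 125 (1984).

[21] S. M. Kozlov, Russ. Math. Surv. **40**(2), 73 (1985); M. Biskup, Probab. Surv. **8**, 294 (2011); A. Faggionato, arXiv:2108.11258.

[22] J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 133 (1986); G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A **430**, 439 (1990).
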